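\documentclass[11pt]{article}
\usepackage[plain]{fullpage}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\df}{def}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\let\leq\leqslant
\let\geq\geqslant
\let\emptyset\varnothing

\begin{document}

\title{Brooks-type colourings of digraphs below the degree bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\sloppy

\begin{abstract}
Brooks' theorem and its generalisations tell when a (di)graph can be coloured, provided that the colour budget of every vertex is at least its degree. Gon\c{c}alves, Picasarri-Arrieta, and Reinald proved such a theorem, with a linear-time algorithm, for $F$-dicolourings. These include list-(di)colourings and partitions into sub(di)graphs of variable degeneracy.

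We remove the degree hypothesis from their algorithmic result. The \emph{deficiency} of a vertex is the amount by which its budget falls short of its degree. For any digraph $D$ and any $F$, we find an $F$-dicolouring, or decide that there is none, in time $2^{O(k)}(|V(D)|+|A(D)|)$, where $k$ is the largest total deficiency of a block of $D$. The case $k=0$ is that of Gon\c{c}alves et al., and the dependence on $k$ is optimal under the Exponential Time Hypothesis.

The algorithm rests on a structural result. In a biconnected minimal non-dicolourable instance of deficiency $k\geq 1$, deleting the deficient vertices leaves only $O(k)$ components in which more than one colour is available.
\end{abstract}

\section{Introduction}

A colouring of a graph $G$ is proper if adjacent vertices receive distinct colours. A vertex with more colours than neighbours can always be coloured last, so $\Delta(G)+1$ colours suffice, where $\Delta(G)$ is the maximum degree. Brooks determined when one of them can be spared.

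\begin{theorem}[Brooks~\cite{Brooks}]
A connected graph $G$ has a proper colouring with $\Delta(G)$ colours unless it is a complete graph or an odd cycle.
\end{theorem}

The proof of Lov\'asz~\cite{Lovasz75} finds this colouring in linear time. With one colour fewer the problem is NP-complete, already for $\Delta(G)=4$~\cite{GJS}. This paper measures how fast the difficulty grows as colours are taken away from the vertices, one at a time. We first recall what is known when none is missing.

\subsection*{Analogues under a degree condition}

Borodin~\cite{Borodin}, and Erd\H{o}s, Rubin, and Taylor~\cite{ERT}, extended Brooks' theorem to list-colourings in which each list is at least as large as the degree. Borodin, Kostochka, and Toft~\cite{BKT} went further, to partitions into subgraphs of variable degeneracy. Their theorem has versions for hypergraphs~\cite{SS} and for correspondence colouring~\cite{KSS}. Directed analogues are due to Mohar~\cite{Mohar}, to Harutyunyan and Mohar~\cite{HM}, and to Bang-Jensen, Schweser, and Stiebitz~\cite{BSS}. Linear-time algorithms for particular cases appear in~\cite{Skul,Corsini}.

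We work in the setting of Gon\c{c}alves, Picasarri-Arrieta, and Reinald~\cite{GPR}. Given $f=(f^-,f^+):V(D)\to\NN^2$, a digraph $D$ is \emph{strictly-$f$-bidegenerate} if each of its non-empty subdigraphs $H$ has a vertex $v$ with $d_H^-(v)<f^-(v)$ or $d_H^+(v)<f^+(v)$. A \emph{pair} $(D,F)$ consists of a digraph and a sequence $F=(f_1,\dots,f_s)$ of such functions. An \emph{$F$-dicolouring} is a map $V(D)\to[s]=\{1,\dots,s\}$ in which each colour $c$ induces a strictly-$f_c$-bidegenerate subdigraph. To obtain list-colouring, replace each edge by two opposite arcs, and let $f_c(v)$ be $(1,1)$ if $c$ is in the list of $v$ and $(0,0)$ otherwise. The degree condition at a vertex $v$ reads
\begin{equation}\label{eq:star}\tag{$\star$}
\sum_{c=1}^s f_c^-(v)\geq d^-(v)\qquad\text{and}\qquad\sum_{c=1}^s f_c^+(v)\geq d^+(v).
\end{equation}
Under this condition, the only obstructions are the \emph{hard pairs}, described in Subsection~\ref{sub:hard}.

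\begin{theorem}[Gon\c{c}alves, Picasarri-Arrieta, Reinald~\cite{GPR}]\label{thm:gpr}
Let $(D,F)$ be a pair such that $D$ is connected and every vertex satisfies~\eqref{eq:star}. An $F$-dicolouring exists exactly when the pair is not hard. In time $O(|V(D)|+|A(D)|)$, one can find such a colouring or decide that there is none.
\end{theorem}

\subsection*{Beyond the degree condition}

Theorem~\ref{thm:gpr} does not apply once a single vertex violates~\eqref{eq:star}. For proper colouring, a few exceptional vertices are known to be tractable.

\begin{theorem}[Aboulker, Brettell, Havet, Marx, Trotignon~\cite{ABHMT}]\label{thm:abhmt}
If at most $p$ vertices of a graph $G$ have degree more than $s$, then one can find a proper $s$-colouring of $G$, or decide that there is none, in time $\min\{s^p,p^p\}\cdot O(|V(G)|+|E(G)|)$.
\end{theorem}

There the colours are interchangeable, so the exceptional vertices have few essentially different colourings. This fails for lists, and so does the theorem unless $\mathrm{FPT}=\mathrm{W}[1]$ (see Theorem~\ref{thm:lower} below). On the structural side, Kierstead and Rabern~\cite{KR} studied list-critical graphs through a bipartite graph joining the vertices that lack one colour to the components formed by the vertices that lack none. They showed that a dense subgraph of it gives a reducible configuration.

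\subsection*{Our contributions}

We define the \emph{deficiency} of a vertex $v$ in a pair $(D,F)$ as
\[
\df(v)=\max\Big(0,\ d^-(v)-\sum_c f_c^-(v)\Big)+\max\Big(0,\ d^+(v)-\sum_c f_c^+(v)\Big).
\]
A vertex is \emph{deficient} if $\df(v)>0$, that is, if it violates~\eqref{eq:star}. The deficiency of a set of vertices, of a block, or of the pair is the sum of the deficiencies of its vertices. The parameter is in the spirit of the deficiency of a CNF formula, studied by Szeider~\cite{Szeider}. Our main result makes no assumption on the pair.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given any pair $(D,F)$, outputs an $F$-dicolouring of $D$ or correctly reports that there is none. It runs in time $2^{O(k)}\cdot O(|V(D)|+|A(D)|)$, where $k$ is the largest deficiency of a block of $D$.
\end{theorem}

The algorithmic statement of Theorem~\ref{thm:gpr} is the case $k=0$, which we use as a subroutine. The time stays linear for every fixed $k$, is polynomial for $k=O(\log|V(D)|)$, and does not depend on the number of colours. To our knowledge, fixed-parameter tractability in the deficiency is new even for list-colourings of undirected graphs.

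A deficient vertex may have arbitrarily many colours, so we cannot try all colourings of the deficient vertices. We show instead that few components of the rest of the digraph need attention. A set $C$ of vertices is \emph{monochromatic} if, for some colour $c$, every $v\in C$ has $f_c(v)=(d^-(v),d^+(v))$ and $f_b(v)=(0,0)$ for all $b\neq c$.

\begin{theorem}\label{thm:structure}
Let $(D,F)$ be a pair of deficiency $k\geq1$ with $D$ biconnected, and let $X$ be its set of deficient vertices. Suppose that $D$ is not $F$-dicolourable but all its proper induced subdigraphs are. Then fewer than $31k$ components of $D-X$ are not monochromatic.
\end{theorem}

A linear bound is best possible. Take two vertices with disjoint lists of size $t\geq2$, and for each of their $t^2$ colourings add a common neighbour whose list consists of the two colours used. Here $k<4t^2$ and there are $t^2$ non-monochromatic components. The aim of Theorem~\ref{thm:structure} is close to that of~\cite{KR}, but we replace the orientations used there by strategies in a colouring game.

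The next result shows that the exponent in Theorem~\ref{thm:main} has the right order, and that two natural relaxations of the parameter are intractable. Its first two items follow from known reductions.

\begin{theorem}\label{thm:lower}
Consider the problem of deciding whether $D$ is $F$-dicolourable.
\begin{enumerate}[label=$(\roman*)$,noitemsep]
\item Under the Exponential Time Hypothesis, it cannot be solved in time $2^{o(k)}|V(D)|^{O(1)}$, even if $k$ is the deficiency of the whole pair.
\item It is W[1]-hard when parameterised by the number of deficient vertices.
\item It is NP-complete even if $s=2$ and $f_1^+(v)+f_2^+(v)=d^+(v)$ for every vertex $v$.
\end{enumerate}
\end{theorem}

We have not optimised the constant in the exponent. We also leave open whether $2^{O(k)}$ can be refined to $\prod_v(1+\df(v))^{O(1)}$.

Section~\ref{sec:prelim} contains the facts we need on hard pairs and the proof of Theorem~\ref{thm:lower}. Theorems~\ref{thm:main} and~\ref{thm:structure} are proved in Section~\ref{sec:main}.

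\section{Preliminaries}\label{sec:prelim}

Digraphs have no loops or parallel arcs. Two adjacent vertices are joined either by a \emph{simple arc} or by a \emph{digon} (two opposite arcs). Neighbours, paths, connectivity and blocks refer to the underlying graph. Blocks have at least two vertices, and $K_2$ is biconnected. We identify a set of vertices with the subdigraph it induces.

Degrees are treated as vectors. For a set $S$, let $d_S(v)=(d_S^-(v),d_S^+(v))$ count the in- and out-neighbours of $v$ in $S$. We write $d(v)$ when $S=V(D)$, and $d_u(v)$ when $S=\{u\}$. Vectors are compared coordinatewise, $|a|=a^-+a^+$, and $\eps$ always denotes a sign in $\{-,+\}$.

We call $f_c(v)$ the \emph{budget} of $v$ for $c$, and $\sum_c|f_c(v)|$ its \emph{total budget}, which is at least $|d(v)|-\df(v)$. Colour $c$ is \emph{available} at $v$ if $f_c(v)\neq(0,0)$. The vertex $v$ is \emph{valid} if $\sum_cf_c(v)\geq d(v)$. A valid vertex is \emph{tight} if equality holds, and \emph{loose} otherwise.

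An \emph{$f$-core} is a non-empty set $K$ with $d_K(v)\geq f(v)$ for all $v\in K$. Thus a colouring is an $F$-dicolouring if and only if no colour class $c$ contains an $f_c$-core. An \emph{ordered colouring} is a colouring together with a linear order on the vertices. The \emph{load} of $v$ is then $d_E(v)$, where $E$ is the set of earlier vertices having the same colour $c$ as $v$. The vertex $v$ is \emph{satisfied} if $d_E^\eps(v)<f_c^\eps(v)$ for some sign $\eps$. A colouring is an $F$-dicolouring if and only if some order satisfies all vertices~\cite{GPR}. Indeed, the last vertex of a core is never satisfied, and in the absence of cores an order is built backwards by repeatedly removing a vertex that can come last.

Let $\alpha$ be any colouring of a set $S$. As in~\cite{GPR}, the pair \emph{reduced} by $\alpha$ is obtained by deleting $S$ and subtracting $d_{\alpha^{-1}(c)}(v)$ from each $f_c(v)$, negative coordinates being replaced by $0$. Deficiencies do not increase, and loose vertices stay loose. To colour a set $U$ \emph{after} $\alpha$ means to dicolour $U$ in the reduced pair. Equivalently, $U$ is coloured and placed after $S$ so that all vertices of $U$ are satisfied.

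\subsection{Hard pairs}\label{sub:hard}

Let $C$ be a connected digraph and $B$ a block of $C$. Put $q_B=|B|-1$ if $B$ is a bidirected complete graph, $q_B=2$ if $B$ is a bidirected odd cycle, and $q_B=1$ otherwise. Let $\delta_B(v)=d_B(v)/q_B$ for $v\in B$, and $\delta_B(v)=(0,0)$ for $v\notin B$. The functions $\delta_B$ are linearly independent, as one sees by removing end-blocks one at a time.

Unfolding the recursive definition of~\cite{GPR}, a pair $(C,(g_1,\dots,g_s))$ is \emph{hard} if there are non-negative integers $j_{c,B}$ such that
\[
g_c=\sum_B j_{c,B}\,\delta_B\ \text{ for every colour }c,\qquad\text{and}\qquad\sum_c j_{c,B}=q_B\ \text{ for every block }B.
\]
This includes a single vertex with no available colour. All vertices of a hard pair are tight. Hence, by Theorem~\ref{thm:gpr}, a set $U$ of valid vertices can be dicoloured in linear time whenever each component of $U$ contains a loose vertex or has a neighbour outside $U$. We call this colouring $U$ \emph{greedily}. In a reduced pair, the outside neighbour must of course be one that is still uncoloured.

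We need to test hardness one colour at a time. Call $g:C\to\mathbb{Z}^2$ \emph{rigid} if $g=\sum_Bj_B\delta_B$ for integers $0\leq j_B\leq q_B$.

\begin{lemma}\label{lem:rigid}
Let $C$ be a connected set of tight vertices, let $\varphi$ colour all its outside neighbours, and put $g_c=f_c-d_{\varphi^{-1}(c)}$ on $C$. If some $g_c$ is not rigid, then $C$ can be coloured after $\varphi$. Otherwise the reduced pair on $C$ is $(C,(g_1,\dots,g_s))$, and it is hard.
\end{lemma}

\begin{proof}
We have $\sum_cg_c=d_C=\sum_Bq_B\delta_B$. If some $g_c(v)$ has a negative coordinate, then $g_c$ is not rigid and $v$ is loose in the reduced pair. Otherwise the $g_c$ are the reduced budgets. By linear independence they form a hard pair exactly when they are all rigid, and Theorem~\ref{thm:gpr} applies.
\end{proof}

\subsection{Cells of hard pairs}

Let $g=\sum_Bj_B\delta_B$ be rigid. A \emph{piece} of $B$ is $B$ itself if $j_B=q_B$, and is any connected set of $j_B+1$ vertices of $B$ otherwise. A \emph{$g$-cell} is a non-empty connected set $K$ whose intersection with each block is empty or a piece. Note that $d_K=g$ on $K$. The next lemma says that some cell is unavoidable, but that we may choose which.

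\begin{lemma}\label{lem:cells}
Let $(C,(g_1,\dots,g_s))$ be a hard pair.
\begin{enumerate}[label=$(\roman*)$,noitemsep]
\item In every colouring of $C$, some colour class $c$ contains a $g_c$-cell.
\item If a $g_c$-cell $K$ is given colour $c$, then $C\setminus K$ can be coloured after it.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Every block $B$ contains, for some $b$, a piece with respect to $g_b$ that is entirely coloured $b$. This is clear if $B$ uses a colour $b$ with $j_{b,B}=0$, or if some $j_{b,B}$ equals $q_B$. Otherwise $B$ is an odd cycle using two colours, and has an edge with equally coloured ends, or $B$ is complete, and some colour $b$ is used more than $j_{b,B}$ times.

We use induction on the number of blocks, a single vertex being a cell. Let $B$ be an end-block and $u$ its cut-vertex, or any vertex if $B=C$. Let $L$ be a piece of $B$ as above. By induction, $C\setminus(B-u)$, with the same coefficients on its blocks, has a cell $K$ as required. If $K$ or $L$ avoids $u$, it is a cell of $C$. Otherwise they have the same colour, and $K\cup L$ is a cell.

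$(ii)$ We treat each block $B$ in the hard pair $(B,(j_{b,B}\delta_B)_b)$. If $B$ meets $K$, we colour $B\setminus K$ after $B\cap K$ as follows. If $j_{c,B}=q_B$, nothing is left to colour. If $j_{c,B}=0$, we colour $B\setminus K$ greedily, which does not use $c$. In the remaining cases, if $B$ is complete we use each colour $b\neq c$ exactly $j_{b,B}$ times. If $B$ is an odd cycle we alternate its two colours along $B\setminus K$, starting and ending with the one that is not $c$.

If $B$ avoids $K$, let $r$ be its vertex closest to $K$, and colour $B-r$ greedily. This colouring does not extend to the tight vertex $r$. So the neighbours of $r$ of each colour $b$ contribute exactly $j_{b,B}\delta_B(r)$ to its degree.

Put $K$ first, followed by these coloured sets in order of decreasing distance from their block to $K$. A vertex $v\notin K$ receives its colour $b$ within one block, where it is satisfied. Each other block $B'$ containing $v$ has $r=v$, and adds $j_{b,B'}\delta_{B'}(v)$ both to the load and to the budget of $v$. So $v$ is satisfied.
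\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
$(i)$ Proper $3$-colouring of a graph with $n$ vertices and $m$ edges is an instance of deficiency at most $4m$. Under the Exponential Time Hypothesis it cannot be solved in time $2^{o(n+m)}$~\cite{IPZ}.

$(ii)$ We use the reduction of Fellows et al.~\cite{Fellows} from the W[1]-hard problem of finding a clique that meets each of $p$ disjoint sets $V_1,\dots,V_p$. Take vertices $x_1,\dots,x_p$ with lists $V_1,\dots,V_p$. For all non-adjacent $a\in V_i$ and $b\in V_j$ with $i\neq j$, add a common neighbour of $x_i$ and $x_j$ with list $\{a,b\}$. A list-colouring exists exactly when the clique does, and only the $x_i$ can be deficient.

$(iii)$ The problem is clearly in NP. We reduce from $2$-colouring a hypergraph $(W,E)$, which is NP-complete~\cite{Lovasz73}. Start from the set $W$. For each $c\in\{1,2\}$, add a digon on new vertices $x_c,y_c$, and an arc from each $w\in W$ to $y_c$. For each $e\in E$, add a vertex $e_c$ with arcs to $x_c$ and to all vertices of $e$. Put
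\[
f_c(w)=f_c(y_c)=(0,1),\qquad f_c(e_c)=(0,|e|+1),\qquad f_c(x_c)=(2,1),
\]
and let all other budgets be zero. Then $f_1^++f_2^+=d^+$, and $x_c,y_c,e_c$ must be coloured $c$. If an edge $e$ is entirely coloured $c$, then $e\cup\{e_c,x_c,y_c\}$ is an $f_c$-core. Conversely, an $f_c$-core in class $c$ contains a directed cycle, hence $x_c$. It then contains some $e_c$, and therefore all of $e$. So the $F$-dicolourings correspond to the proper $2$-colourings of $(W,E)$.
\end{proof}

\section{Dicolouring pairs of small deficiency}\label{sec:main}

After fixing the data structures in Subsection~\ref{sub:data}, we remove sets attached at a single vertex in Subsection~\ref{sub:clean}. Subsection~\ref{sub:few} solves the pairs in which the valid vertices form few non-monochromatic components. Subsections~\ref{sub:strategies} and~\ref{sub:many} show that, when there are many such components, some set of vertices can always be coloured last. The algorithm is assembled in Subsection~\ref{sub:proof}.

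\subsection{Data structures}\label{sub:data}

We use the model of~\cite{GPR}. The digraph is given by adjacency lists, a budget is read or changed in constant time, and the colours available at a vertex are listed in constant time each. Auxiliary tables indexed by colours are initialised lazily.

The \emph{size} of a vertex $v$ is $1+|d(v)|$ plus its number of available colours, and $N$ denotes the sum of the sizes. If more than $|d(v)|$ colours are available at $v$, we read only $|d(v)|+1$ of them and delete $v$. At the end, $v$ takes one of these that no coloured neighbour has. After one such pass, $N=O(|V(D)|+|A(D)|)$. We ignore colours that are available nowhere.

Each dicolouring is stored with, for every vertex, the sign by which it is satisfied in a suitable order. These signs are computed in linear time by building the order backwards.

\subsection{Reducing to clean pairs}\label{sub:clean}

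A \emph{choice} $(c,\eps)$ consists of a colour and a sign. A \emph{reservation} is a function $\ell:[s]\to\NN^2$, and its \emph{cost} is $|\ell|=\sum_c|\ell(c)|$. It represents budget that a vertex sets aside for some of its neighbours. A partial colouring $\alpha$ gives each vertex $v$ the reservation $\ell_{\alpha,v}(c)=d_{\alpha^{-1}(c)}(v)$.

A set $P$ is \emph{pendant at $v$} if $v$ is its only outside neighbour. A reservation $\ell$ with $\sum_c\ell(c)\leq d_P(v)$ is \emph{sufficient} for $P$ if the following holds for every choice $(c,\eps)$: some ordered colouring of $P+v$ satisfies all vertices of $P$, gives colour $c$ to $v$, and gives $v$ a load whose $\eps$-coordinate is at most $\ell^\eps(c)$. If $\alpha$ is a dicolouring of $P$, then $\ell_{\alpha,v}$ is sufficient and has cost $|d_P(v)|$.

The \emph{test pair} of $\ell$ is the pair on $P+v$ in which $v$ has budget $\ell$. To \emph{contract} $P$ is to delete it and subtract $\ell$ from the budget of $v$, replacing negative coordinates by $0$. This does not increase any deficiency.

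\begin{lemma}\label{lem:pendant}
Let $P$ be pendant at $v$, and let $\ell$ be sufficient for $P$.
\begin{enumerate}[label=$(\roman*)$,noitemsep]
\item A dicolouring of the test pair yields a sufficient reservation of cost $|\ell|-1$.
\item Every dicolouring of the contracted pair extends to an $F$-dicolouring of $D$.
\item Suppose that the test pair is not dicolourable, or that $|\ell|<|d_P(v)|-\df(v)$. If $D$ is $F$-dicolourable, then the contracted pair is dicolourable.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ If $v$ has colour $c$ and is satisfied with sign $\eps$, decrease $\ell^\eps(c)$ by one.

$(ii)$ Say that $v$ has colour $c$ and is satisfied with sign $\eps$ in the contracted pair. Merge this ordered colouring, at $v$, with the one of $P+v$ for the choice $(c,\eps)$. The two loads of $v$ add up, so $v$ is still satisfied with sign $\eps$.

$(iii)$ Let $\gamma$ be an $F$-dicolouring of $D$. In the first case, a class of $\gamma$ contains a core of the test pair, and this core contains $v$. A core of the contracted pair inside a class of $\gamma$ would also contain $v$, and the union of the two would be an $f_{\gamma(v)}$-core. So $\gamma$ dicolours the contracted pair. In the second case, the total budget of $v$ in the contracted pair exceeds the number of arcs at $v$. So $v$ can be coloured after $D-P-v$.
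\end{proof}

By storing the colourings that witness sufficiency, the extension in $(ii)$ takes time linear in the size of $P$.

From now on, $X$ is a set containing all deficient vertices. The components of $D-X$ are called \emph{parts}. For $Q\subseteq V(D)\setminus X$, the \emph{terminals} of $Q$ are its neighbours in $X$. Let $Q^\rho$ be obtained from the underlying graph of $Q$ by adding a vertex $\rho$, joined to the vertices of $Q$ that have a neighbour in $X$. We call $Q$ \emph{anchored} if $Q^\rho$ is biconnected. In that case $Q$ is connected and has a terminal, and for each $u\in Q$ every component of $Q-u$ has a terminal.

\begin{definition}
The pair is \emph{clean} (with respect to $X$) if all vertices outside $X$ are tight, all parts are anchored, and every part $C$ with a single terminal $x$ has a sufficient reservation of cost less than $|d_C(x)|$. A part is \emph{active} if it is not monochromatic.
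\end{definition}

\begin{lemma}\label{lem:clean}
In time $O(N)$, one can either find that $D$ is not $F$-dicolourable, or compute an equivalent pair that is clean with respect to the same set $X$. No deficiency increases, and a dicolouring of the new pair extends to $D$ in time $O(N)$.
\end{lemma}

\begin{proof}
A part without terminals is solved by Theorem~\ref{thm:gpr} and deleted. Let $C$ be any other part. As $C$ is connected, $\rho$ lies in a single block $B$ of $C^\rho$. Each component $P$ of $C\setminus B$ is pendant at some $v\in B-\rho$. Let $\alpha$ be a greedy colouring of $P$. The test pair of $\ell_{\alpha,v}$ satisfies~\eqref{eq:star}, so Theorem~\ref{thm:gpr} solves it. If it is dicolourable, we lower the cost by Lemma~\ref{lem:pendant}$(i)$. Since $\df(v)=0$, Lemma~\ref{lem:pendant}$(iii)$ now applies in both cases, and we contract $P$.

What remains of $C$ is anchored. If it has a loose vertex we delete it, since it can be coloured greedily after everything else. Otherwise, if it has a single terminal, we run the same test on it. We contract it if the test pair is not dicolourable, and keep it otherwise, as Lemma~\ref{lem:pendant}$(i)$ gives the required reservation. The tested sets are disjoint, so the time is $O(N)$.
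\end{proof}

\subsection{Solving pairs with few active parts}\label{sub:few}

In this subsection the pair is clean, and $\cA$ is its set of active parts. We split the problem into one problem per colour. For a colour $c$, a set $S\subseteq X$ and a part $C$, let $g^C_{c,S}$ be the function $f_c-d_S$ on $C$. Let $M(c,S)$ be the union of the monochromatic parts of colour $c$ whose terminals all lie in $S$.

For $\cB\subseteq\cA$, the triple $(c,S,\cB)$ is \emph{feasible} if one can pick a $g^C_{c,S}$-cell $K_C$ in each $C\in\cB$ for which $g^C_{c,S}$ is rigid, in such a way that
\begin{equation}\label{eq:class}
S\cup M(c,S)\cup\bigcup K_C
\end{equation}
contains no $f_c$-core.

\begin{lemma}\label{lem:normal}
The digraph $D$ is $F$-dicolourable if and only if there are partitions $(X_c)_{c\in[s]}$ of $X$ and $(\cA_c)_{c\in[s]}$ of $\cA$, with empty classes allowed, such that every $(c,X_c,\cA_c)$ is feasible. Given the partitions and the cells, an $F$-dicolouring is found in time $O(N)$.
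\end{lemma}

\begin{proof}
Given an $F$-dicolouring, let $X_c$ consist of the vertices of $X$ coloured $c$. Put an active part $C$ in $\cA_c$ for some $c$ such that $g^C_{c,X_c}$ is not rigid, if there is one. Otherwise, Lemmas~\ref{lem:rigid} and~\ref{lem:cells}$(i)$ give a colour $c$ whose class contains a $g^C_{c,X_c}$-cell $K_C$, and we put $C$ in $\cA_c$. Each set~\eqref{eq:class} lies in class $c$, so it contains no $f_c$-core.

Conversely, give each set~\eqref{eq:class} its colour $c$. Then uncolour $K_C$ whenever some $g^C_{b,X_b}$ is not rigid. Every part that is now entirely uncoloured has a non-rigid function $g^C_{b,X_b}$. For a monochromatic part, this is because a terminal of another colour $b$ creates a negative value. These parts can be coloured afterwards by Lemma~\ref{lem:rigid}, and the others can be completed by Lemma~\ref{lem:cells}$(ii)$. All uncoloured vertices are valid, so Theorem~\ref{thm:gpr} finds the extension.
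\end{proof}

Fix $c$ and $S$, and let $x\in Z\subseteq S$. If $g=g^C_{c,S}$ is rigid, let $\lambda^\eps(C,x,Z)$ be the minimum of $d_K^\eps(x)$ over the $g$-cells $K$ that are adjacent to $x$ and to no vertex of $S\setminus Z$. It is infinite if there is no such cell. To stay linear over all colours, we must compute it without reading all of $C$.

\begin{lemma}\label{lem:lambda}
Let $U$ be the set of vertices of $C$ at which $c$ is available. After a common preprocessing in time $O((|X|+1)N)$, one can decide whether $g$ is rigid, and if so compute $\lambda^\eps(C,x,Z)$ and an optimal cell, in time $O((|X|+1)(|U|+1))$.
\end{lemma}

\begin{proof}
The preprocessing roots the block tree of each part at a vertex. Every other vertex then has a parent block, and every block has a parent vertex. We also compute the sets $U$, the values $q_B$ and $\delta_B$, the cyclic order of each cycle block, and the values $d_z(v)$ and $d_C(z)$ for $z\in X$.

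Counting the arcs between $S$ and $U$ tells us whether $S$ has a neighbour in $C\setminus U$. If it does, $g$ takes a negative value and is not rigid. Otherwise $g$ vanishes outside $U$, so only blocks contained in $U$ can have a non-zero coefficient. We find these blocks by grouping the vertices of $U$ by parent block. Their orders sum to at most $2|U|$. Their coefficients are forced one by one from the leaves upwards, and we check that they are admissible and give $g$ on $U$.

Assume that $g$ is rigid, and keep only the blocks with $j_B>0$. Give $v\in U$ the weight $d_v^\eps(x)$, or the prohibitive weight $N+1$ if $v$ is adjacent to $S\setminus Z$. Mark the neighbours of $x$. We want a lightest cell containing a marked vertex, and such a cell lies in $U$.

Among the cells containing $v$, let $a(v)$ be the least weight of the portion at or below $v$. Let $a^*(v)$ be the same minimum when this portion must contain a marked vertex. Then $a(v)$ is the weight of $v$ plus, for each child block, the minimum of $\sum_{u\in L-v}a(u)$ over its pieces $L\ni v$. If $v$ is marked, then $a^*(v)=a(v)$. Otherwise $a^*(v)$ is given by the same minimisation, with one term $a(u)$ replaced by $a^*(u)$. The top of a cell is either a vertex $v$ with no kept parent block, which gives the value $a^*(v)$, or a piece avoiding the parent vertex of its block, which is evaluated in the same way.

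Each block takes time linear in its order. If $j_B=q_B$ or $B$ is a cycle, we list the pieces. If $B$ is complete, then once the starred vertex is fixed, the best piece is completed by the vertices with smallest values of $a$. One linear-time selection~\cite{BFPRT} gives this completion for all starred vertices at once.
\end{proof}

We now combine the colours by dynamic programming over subsets, as in Lawler's colouring algorithm~\cite{Lawler}.

\begin{lemma}\label{lem:few}
In a clean pair, one can find a dicolouring, or decide that there is none, in time $2^{O(|X|+|\cA|)}\cdot O(N)$.
\end{lemma}

\begin{proof}
Fix $c$ and $S$. Apart from $S$, the set~\eqref{eq:class} consists of pairwise non-adjacent connected sets $K$, each with $d_{K\cup S}=f_c$ on $K$. A vertex of $K$ is therefore satisfied exactly when it has a later neighbour in $K\cup S$. So in any order satisfying all vertices, $K$ has a neighbour in $S$ and entirely precedes its last such neighbour $x$. It thus adds $d_K(x)$ to the load of $x$. Conversely, we may place $K$ just before $x$, by decreasing distance to $x$ in $K+x$. Then $K$ is satisfied and adds to no other load in $S$.

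Let $\mathcal{R}$ be the set of active parts $C$ for which $g^C_{c,S}$ is rigid. For $Z\subseteq S$ and $\cB\subseteq\mathcal{R}$, define $T(Z,\cB)$ as follows. The value $T(\emptyset,\cB)$ is true exactly when $\cB=\emptyset$. For $Z\neq\emptyset$, it is true if there are $x\in Z$, a sign $\eps$ and $\cB'\subseteq\cB$ such that $T(Z-x,\cB\setminus\cB')$ is true and
\[
d^\eps_{Z\cup M(c,Z)}(x)+\sum_{C\in\cB'}\lambda^\eps(C,x,Z)<f_c^\eps(x).
\]
Here $Z$ stands for an initial segment of $S$ ending in $x$, and $\cB'$ for the parts whose cell has last neighbour $x$. By the first paragraph, $(c,S,\cB)$ is feasible if and only if $T(S,\cB\cap\mathcal{R})$ is true.

Let $n_c\geq1$ be the number of vertices at which $c$ is available. There are at most $n_c$ monochromatic parts of colour $c$. By Lemma~\ref{lem:lambda}, all feasible triples for $c$ are found in time $2^{O(|X|+|\cA|)}\cdot O(n_c)$, and $\sum_cn_c\leq N$.

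Finally, we go through the colours in turn, recording which subsets of $X\cup\cA$ can be partitioned among the colours seen so far into feasible triples. This takes time $2^{O(|X|+|\cA|)}$ per colour. We trace back the partitions and the cells, and conclude by Lemma~\ref{lem:normal}.
\end{proof}

\subsection{Strategies for active parts}\label{sub:strategies}

We now show that an active part can save budget for any one of its terminals. Fix a linear order on $X$, and let $C$ be a part with terminals $z_1<\dots<z_r=x$.

\begin{definition}
Consider the following game. For $i=1,\dots,r$, we announce a reservation $\ell_i$, and then $z_i$ makes an arbitrary choice $(c_i,\eps_i)$ and takes colour $c_i$. At the end we must colour $C$ and insert its vertices into the order so that they are all satisfied, and so that, for each $i$, they contribute at most $\ell_i^{\eps_i}(c_i)$ to the $\eps_i$-coordinate of the load of $z_i$.

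A \emph{strategy} for $C$ is a way of playing that always succeeds. It \emph{gains} $t$ at $z_i$ if $|\ell_i|\leq|d_C(z_i)|-t$ in every play.
\end{definition}

The \emph{waiting strategy} announces zero reservations for $z_1,\dots,z_{r-1}$. It then colours $C$ greedily after them, by $\alpha$ say, and announces $\ell_{\alpha,x}$. It gains $|d_C(z)|$ at every terminal $z\neq x$, and $0$ at $x$.

Gaining at the last terminal is harder, and may cost something elsewhere. A strategy is \emph{saving} if there is a set $\Pi$ of at most two terminals other than $x$ such that it gains $1$ at $x$, gains $-\min(2,|d_C(z)|)$ at each $z\in\Pi$, and gains $0$ at all other terminals. We begin with two particular cases. A colouring of the terminals is \emph{bad} if $C$ cannot be coloured after it.

\begin{lemma}\label{lem:onecolour}
Let $C$ be an anchored active part whose vertices are tight. If all bad colourings give $x$ the same colour $c$, then $C$ has a saving strategy.
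\end{lemma}

\begin{proof}
Let $v_1\dots v_t$ be a shortest path in $C$ from a neighbour of $x$ to a vertex with an available colour $b\neq c$. Give $v_t$ colour $b$. As $C$ is anchored, every component of $C\setminus\{v_1,\dots,v_t\}$ has a neighbour in $X\cup\{v_1,\dots,v_{t-1}\}$, so we can colour these components greedily after $v_t$. Call the resulting partial colouring $\alpha$.

Announce $\ell_{\alpha,z}$ for each terminal $z\neq x$. For $x$, announce $\ell_{\alpha,x}(c)$ in colour $c$ and zero in the other colours. This gains $1$ at $x$, because $v_1\notin\alpha^{-1}(c)$.

If $x$ does not take $c$, we colour $C$ after all terminals. If it does, we place $\alpha$ before the terminals, and $v_1,\dots,v_{t-1}$ after them, in this order and with colour $c$. Each of these vertices $v_j$ has $f_c(v_j)=d(v_j)$, and its neighbour $v_{j+1}$ comes later or has colour $b$. So $v_j$ is satisfied.
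\end{proof}

\begin{lemma}\label{lem:twocolours}
Let $w\in C$ have at least two available colours, and let $w'\in C\cup\{x\}$ be a neighbour of $w$. Suppose that the other neighbours of $w$ are terminals $y_1<\dots<y_q$, and put $\mu_i=|d_w(y_i)|$. Then $C$ has a strategy that reserves nothing at terminals other than the $y_i$, and whose reservation at $y_i$ costs at most $2\mu_i$. This cost is at most $\mu_i$ unless
\begin{equation}\label{eq:payer}
\mu_i\geq|d_w(w')|+q-i.
\end{equation}
In particular, the strategy is saving if $x\notin\{y_1,\dots,y_q\}$.
\end{lemma}

\begin{proof}
Let $A_i$ be the set of colours available at $w$ once $y_1,\dots,y_i$ are coloured. These sets are non-empty, since $w$ is valid and $w'$ is uncoloured. Each step removes at most one colour, namely that of $y_i$. Call a colour \emph{critical} for $y_i$ if $|A_{i-1}|=2$ and giving this colour to $y_i$ would make $|A_i|=1$. At $y_i$ we reserve $d_w(y_i)$ in each critical colour, and nothing else.

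If two colours are critical, the total budget of $w$ just before the choice of $y_i$ is at most $2\mu_i$. By validity it is at least $\mu_i+(q-i)+|d_w(w')|$, which gives~\eqref{eq:payer}. As $\mu_i\leq2$, this forces $i\geq q-1$, and the last assertion of the lemma follows.

It remains to colour $C$. We colour $C-w$ greedily after all terminals. Let $b$ be the colour of $w'$. If a colour is still available at $w$, we colour $w$ last. Otherwise $A_q=\{b\}$. So for some $i$ we have $A_{i-1}=\{a,b\}$ and $A_i=\{b\}$, where $a$ is the colour of $y_i$ and was critical. From then on, the budget of $w$ for $b$ covers all its uncoloured neighbours. Since $b$ is no longer available at the end, $y_{i+1},\dots,y_q$ all have colour $b$. Give $w$ colour $a$ and place it just before $y_i$. It is satisfied, as $a\in A_{i-1}$. Its only later neighbour of colour $a$ is $y_i$, whose reservation covers it.
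\end{proof}

The general case reduces to these two by removing ears, a device also used in~\cite{GPR}.

\begin{lemma}\label{lem:saving}
Every anchored active part $C$ with at least two terminals has a saving strategy.
\end{lemma}

\begin{proof}
We use induction on $|C|$, over all pairs. If $C$ has a loose vertex, it can always be coloured last, and zero reservations will do. So assume that its vertices are tight. If $C=\{w\}$, we apply Lemma~\ref{lem:twocolours} with $w'=x$. Let then $|C|\geq2$. By Lemma~\ref{lem:onecolour}, we may assume that there are bad colourings $\varphi$ and $\psi$ with $\varphi(x)=a\neq b=\psi(x)$.

\medskip\noindent\textbf{Step 1: smaller sets.}
Call $Q\subseteq C$ \emph{linking} if it is anchored and its terminals include $x$ and at least one other vertex. Let $Q\neq C$ be linking. Suppose that some dicolouring $\alpha$ of $C\setminus Q$ leaves $Q$ non-monochromatic in the reduced pair. By induction, $Q$ has a saving strategy there. Placing $\alpha$ first and adding $\ell_{\alpha,z}$ to the reservation of every terminal $z$ gives a saving strategy for $C$. We may therefore assume that every dicolouring of $C\setminus Q$ makes $Q$ monochromatic.

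Colour $C\setminus Q$ greedily after $\varphi$. This is in particular a dicolouring of $C\setminus Q$, so by itself it makes $Q$ monochromatic, with colour $c$ say. If $\varphi$ gave another colour to a terminal of $Q$, then $Q$ would get a loose vertex and could be coloured last. As $\varphi$ is bad, all terminals of $Q$ have colour $c$. Thus $c=a$, and $f_a\geq d_{Q\cup X}$ on $Q$. The same holds for $\psi$ and $b$. We obtain the following for every linking set $Q\neq C$.
\begin{enumerate}[label=(\alph*),noitemsep]
\item The terminals of $Q$ have colour $a$ in $\varphi$ and $b$ in $\psi$, and both colours are available throughout $Q$.
\item Every $v\in Q$ satisfies $|d_{C\setminus Q}(v)|\geq|d_{Q\cup X}(v)|\geq2$.
\item The set $C\setminus Q$ has a terminal.
\end{enumerate}
Indeed, (b) holds because $d(v)\geq f_a(v)+f_b(v)\geq2d_{Q\cup X}(v)$, and because $v$ has at least two neighbours in $Q\cup X$. If (c) failed, the colouring of $C\setminus Q$ obtained for $\psi$ could also be placed after $\varphi$, and the argument above would give $b=a$.

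\medskip\noindent\textbf{Step 2: $C$ is a path.}
We claim that $C$ is an induced path, with ends $v$ and $w$, whose inner vertices have no neighbour in $X$. Moreover, $v$ is adjacent to $x$, and all terminals adjacent to $v$ have colour $a$ in $\varphi$ and $b$ in $\psi$. Finally, if $w$ is adjacent to $x$, then $v$ has two available colours and is joined to its terminals by simple arcs and to its neighbour in $C$ by a digon.

A shortest path in $C$ from a neighbour of $x$ to a neighbour of another terminal is linking. If no proper subset of $C$ is linking, this path is $C$. Then $x$ is the only terminal adjacent to $v$, it is not adjacent to $w$, and the claim holds.

Otherwise, let $Q$ be a maximal linking proper subset of $C$, and put $E=C\setminus Q$. Let $v\in Q$. By (b), $v$ has a neighbour in $E$. Since $C$ is anchored, $E$ contains a path from a neighbour of $v$ to a vertex with a neighbour in $(Q-v)\cup X$. Let $u_1\dots u_j$ be a shortest one. It forms an open ear of $Q^\rho$, so adding it to $Q$ gives a linking set. By maximality, $E=\{u_1,\dots,u_j\}$. As the path is shortest, it is induced, $u_1$ is the only neighbour of $v$ in $E$, and only $u_j$ can have a neighbour in $X$. By (c), it has one.

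In particular $|d_E(v)|\leq2$, so equality holds throughout (b). Hence every $v\in Q$ is joined to $E$ by a digon and has exactly two neighbours in $Q\cup X$, each joined to it by a simple arc. So $Q$ is the interior of a path from $x$ to another terminal.

Suppose that $|Q|\geq2$. Since $E$ has a terminal, we can pick an end $v$ of $Q$ such that $Q'=E+v$ is adjacent to $x$ and to another terminal. The cycle $\rho vu_1\dots u_j\rho$ shows that $Q'$ is linking. But $|d_{C\setminus Q'}(v)|=1$, contradicting (b) for $Q'$. So $Q=\{v\}$, and the claim follows from (a), with $w=u_j$.

\medskip\noindent\textbf{Step 3: conclusion.}
If $w$ is adjacent to $x$, apply Lemma~\ref{lem:twocolours} to $v$ and its neighbour in $C$. Inequality~\eqref{eq:payer} never holds, so each terminal $z$ reserves at most $|d_v(z)|$. As $x$ has the further neighbour $w$, this strategy is saving.

If $w$ is not adjacent to $x$, it suffices by Lemma~\ref{lem:twocolours} to show that $w$ has two available colours. The blocks of $C$ are its edges, and they have $q_B=1$. By Lemma~\ref{lem:rigid}, the bad colouring $\varphi$ therefore assigns a colour to each edge, in such a way that $f_c(u)$ counts the arcs at $u$ lying on edges of colour $c$ or joining $u$ to terminals of colour $c$. The same is true of $\psi$.

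The terminals adjacent to $v$ contribute to $f_a(v)$ under $\varphi$ but not under $\psi$. So the edge at $v$ gets different colours from $\varphi$ and $\psi$. At an inner vertex, if one edge gets the same colour from both, then so does the other. Hence the edge at $w$ gets two different colours, and both are available at $w$.
\end{proof}

In a clean pair, a part with a single terminal has a saving strategy by definition. So every active part of a clean pair has one.

\subsection{Reducing the number of active parts}\label{sub:many}

We want to choose a strategy for each part so that all terminals gain at once. Waiting with weight $2/3$ and saving with weight $1/3$ does this fractionally. We round by the argument of Beck and Fiala~\cite{BF}, recalled for completeness.

\begin{lemma}\label{lem:round}
Let $a_1,\dots,a_m$ be real vectors of $\ell_1$-norm at most $L$, and let $t\in[0,1]^m$. Some $\theta\in\{0,1\}^m$ satisfies $\|\sum_i(\theta_i-t_i)a_i\|_\infty\leq L$.
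\end{lemma}

\begin{proof}
Start with $\theta=t$, and let $I$ be the current set of indices with $0<\theta_i<1$. Call a coordinate $z$ heavy if $\sum_{i\in I}|a_i(z)|>L$. If $I\neq\emptyset$, fewer than $|I|$ coordinates are heavy. We can thus move $(\theta_i)_{i\in I}$ along a line, keeping the heavy coordinates of $\sum_i\theta_ia_i$ fixed, until $I$ shrinks. Repeat until $I=\emptyset$. A coordinate changes only after it stops being heavy, and then by at most $L$ in total.
\end{proof}

Put $h(z)=3\df(z)+28$ for $z\in X$, and $h(Y)=\sum_{z\in Y}h(z)$. A non-empty set $Y\subseteq X$ is \emph{crowded} if at least $h(Y)$ active parts have all their terminals in $Y$.

\begin{lemma}\label{lem:crowded}
In a clean pair, let $Y$ be a minimal crowded set. Let $\cC$ be a set of $h(Y)$ active parts with all terminals in $Y$, and let $R$ be the union of $Y$ and these parts. Then $R$ can be coloured after any colouring of $V(D)\setminus R$.
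\end{lemma}

\begin{proof}
Let $Z\subseteq Y$ be non-empty. By minimality, at most $h(Y\setminus Z)$ parts of $\cC$ have no terminal in $Z$, so at least $h(Z)$ have one. By Hall's theorem, we can give each part of $\cC$ an \emph{owner} among its terminals so that each $z\in Y$ owns $h(z)$ parts.

For $C\in\cC$, fix a saving strategy and its set $\Pi_C$. Define $u_C,u'_C\in\mathbb{Z}^Y$ by
\[
(u_C(z),u'_C(z))=
\begin{cases}
(\mu,-\mu)&\text{if $z\in\Pi_C$, where $\mu=\min(2,|d_C(z)|)$,}\\
(0,1)&\text{if $z$ owns $C$ and is its last terminal,}\\
(1,0)&\text{if $z\notin\Pi_C$ owns $C$ and is not its last terminal,}\\
(0,0)&\text{otherwise.}
\end{cases}
\]
At each terminal $z$, the waiting strategy gains $u_C(z)$ and the saving strategy gains $u'_C(z)$. The vector $\frac23u_C+\frac13u'_C$ is non-negative, and is at least $\frac13$ at the owner of $C$. Also $\|u'_C-u_C\|_1\leq4+4+1=9$. Apply Lemma~\ref{lem:round} to the vectors $u'_C-u_C$, with all $t_C=\frac13$. Let $C$ save if $\theta_C=1$ and wait otherwise. The total gain at each $z\in Y$ is then at least
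\[
\frac{h(z)}{3}-9>\df(z).
\]

Now pass to the pair reduced by the colouring of $V(D)\setminus R$. The parts of $\cC$ are unaffected, and each $z\in Y$ has total budget at least $|d_R(z)|-\df(z)$. We play all the games together, going through $Y$ in order. When $z$ is reached, the costs of its reservations and the number of its arcs to earlier vertices of $Y$ add up to less than $|d_R(z)|-\df(z)$. So for some choice $(c,\eps)$, the corresponding coordinate of the budget of $z$ exceeds the sum of the reservations and of the load from $Y$. Let $z$ make this choice.

At the end, each strategy colours and places its part. Distinct parts are non-adjacent, so these orders can be merged, and every vertex of $R$ is satisfied.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
If $|X|=1$, then $D-X$ is connected and we are done. Otherwise, as $D$ is biconnected, every part is anchored and has at least two terminals. No part has a loose vertex, since it could be coloured after the rest of $D$. So the pair is clean. It has no crowded set, for Lemma~\ref{lem:crowded} would extend a dicolouring of $D-R$ to $D$. Hence there are fewer than $h(X)=3k+28|X|\leq31k$ active parts.
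\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:proof}

We first bound the running time in terms of the deficiency of the whole pair.

\begin{lemma}\label{lem:total}
In a pair of deficiency at most $k$, one can find a dicolouring, or decide that there is none, in time $2^{O(k)}\cdot O(N)$.
\end{lemma}

\begin{proof}
Let $X$ be the set of deficient vertices, so that $|X|\leq k$. Make the pair clean by Lemma~\ref{lem:clean}. As long as there is a crowded set, find a minimal one $Y$ by trying all subsets of $X$. Delete the set $R$ of Lemma~\ref{lem:crowded}. The remaining parts that were adjacent to $Y$ now have a loose vertex, and we delete them too. The new pair is equivalent to the previous one and is clean with respect to $X\setminus Y$, which replaces $X$. There are at most $k$ such rounds.

At the end there are at most $h(X)\leq31k$ active parts, and we apply Lemma~\ref{lem:few}. If it finds a dicolouring, we undo the deletions in reverse order. Parts with a loose vertex are coloured greedily. For a set $R$, the reduced pair on $R$ is dicolourable by Lemma~\ref{lem:crowded}. It is clean with respect to $Y$ and has at most $31k$ active parts, so Lemma~\ref{lem:few} finds a dicolouring. Finally, Lemma~\ref{lem:clean} extends the result to $D$.
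\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The deletions of Subsection~\ref{sub:data} do not increase $k$, and they make $N=O(|V(D)|+|A(D)|)$. Let $\df_0$ denote the deficiencies at this point.

As long as $D$ has an arc, take an end-block $B$ and its cut-vertex $v$, or any $v\in B$ if it has none. The set $P=B-v$ is pendant at $v$. Apply Lemma~\ref{lem:total} to the pair induced on $P$. If it has no dicolouring, neither does $D$. Otherwise, let $\alpha$ be one, and start from $\ell=\ell_{\alpha,v}$.

We repeatedly solve the test pair of $\ell$ by Lemma~\ref{lem:total}, and lower the cost of $\ell$ by Lemma~\ref{lem:pendant}$(i)$. We stop when the test pair is not dicolourable, or when the cost has been lowered $\df_0(v)+1$ times. There are at most $k+1$ tests. In each of them $v$ has deficiency at most $\df_0(v)$, so the test pair has deficiency at most $\df_0(B)\leq k$.

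We then contract $P$. By Lemma~\ref{lem:pendant}$(ii)$ and $(iii)$, the new pair is equivalent to the previous one, and no deficiency has increased.

In the end only isolated vertices remain. They can be coloured if and only if each has an available colour. In that case, Lemma~\ref{lem:pendant}$(ii)$ extends the colouring through the contractions in reverse order. The sets $P$ are disjoint, and each is handled in time $2^{O(k)}$ times its size. The total time is therefore $2^{O(k)}\cdot O(|V(D)|+|A(D)|)$.
\end{proof}

\end{document}
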